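\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Sawyer-type inequality for Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 46E30}
\keywords{Sawyer-type inequalities, Lorentz spaces, $A_p^{\mathcal R}$ weights, maximal operator}

\begin{document}

\begin{abstract}
P\'erez and Roure-Perdices proved that the Hardy-Littlewood maximal operator obeys
$$
\left\Vert \frac{Mf}{v}\right\Vert_{L^{p,\infty}(uv^p)} \leq C_{u,v}\Vert f\Vert_{L^{p,1}(u)}
$$
whenever $p\geq 1$, $u\in A_p^{\mathcal R}$, and $uv^p\in A_\infty$. We give a direct proof that uses no weighted maximal theorem, handles all exponents and all functions at once, and yields a constant that is polynomial in the constants of the weights.

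A variant of the argument shows that it is enough to assume $v\in A_\infty$ instead of $uv^p\in A_\infty$, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Weak type estimates with a weight inside the level set go back to B. Muckenhoupt and R. Wheeden \cite{MW} and to E. Sawyer \cite{Sa}. The model is
\begin{equation}\label{eqclassic}
uv\left(\left\{x\in\mathbb R^n: \frac{Mf(x)}{v(x)}>t\right\}\right)\leq \frac Ct\int_{\mathbb R^n}|f|u,\quad t>0,
\end{equation}
where $M$ is the Hardy-Littlewood maximal operator and $u\in A_1$. Sawyer proved it on the line for $v\in A_1$. D. Cruz-Uribe, J. M. Martell, and C. P\'erez \cite{CMP} proved it in all dimensions when $v\in A_1$ or $uv\in A_\infty$, and K. Li, S. Ombrosi, and C. P\'erez \cite{LOP} proved it for every $v\in A_\infty$.

The main theorem of C. P\'erez and E. Roure-Perdices in \cite{PR} carries \eqref{eqclassic} over to Lorentz spaces: if $p\geq1$, $u\in A_p^{\mathcal R}$, and $uv^p\in A_\infty$, then
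\begin{equation}\label{eqmain}
\left\Vert \frac{Mf}{v}\right\Vert_{L^{p,\infty}(uv^p)} \leq C\Vert f\Vert_{L^{p,1}(u)}.
\end{equation}
Their bounds for products of maximal operators rest on this estimate, as does the extrapolation theory in \cite{Ro}. Both applications need $C$ to depend increasingly on the constants of the weights.

The proof in \cite{PR}, which is the simplest we know of, has several layers. For a characteristic function $f$, one dominates the dyadic maximal function by a power of its analogue $M_u f$ for the measure $u(x)dx$. One then shows that $v^p\in A_\infty(u)$ and appeals to the proof of \cite[Theorem 1.4]{CMP}. That proof splits the function into good and bad parts and treats the good part with Muckenhoupt's theorem for $M_u$. General functions are recovered from the normability of $L^{p,\infty}$, so $p=1$ is a separate case. A further lemma tracks the constant, and the resulting bound is super-exponential in the constant of $u$.

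In Theorem~\ref{main} we prove \eqref{eqmain} without any of these steps. Write $w=uv^p$, and let $f_Q$ be the average of $f\geq 0$ on a cube $Q$. If $\theta_Q$ is the fraction of the $w$-measure of $Q$ on which $v<f_Q$, then the $A_\infty$ conditions give at once that
\begin{equation}\label{eqidea}
\theta_Q\, w(Q)\lesssim \theta_Q^{\delta}\, f_Q^p\, u(Q)
\end{equation}
for some $\delta>0$. It follows that the sum of $w(Q)$ over the Calder\'on-Zygmund cubes of $f$ with $\theta_Q>t$ is at most a constant times $t^{\delta-1}\Vert f\Vert^p_{L^{p,1}(u)}$. Integrating over $0<t<1$ gives \eqref{eqmain}. We include proofs of all the auxiliary facts, except for Lebesgue's differentiation theorem and the usual reduction to dyadic grids.

Sorting a sparse family by the size of an average and packing each class separately is a known device. It was used by C. Domingo-Salazar, M. Lacey, and G. Rey \cite{DLR}, and for mixed inequalities in \cite{LOP} and by M. Caldarelli and I. Rivera-R\'ios \cite{CR}. The last two papers are the closest to ours, and both concern $p=1$. The first combines such a sorting with principal cubes, and the second sorts by two averages and absorbs part of a double series. Our observation is that, by \eqref{eqidea}, sorting by the single number $\theta_Q$ is enough.

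It is asked in \cite[Remark 3.9]{PR} whether \eqref{eqmain} remains true for $p>1$ if one assumes $v\in A_\infty$ in place of $uv^p\in A_\infty$. In Theorem~\ref{general} we show that it does, by sorting the same cubes in another way. For $p=1$, this gives a short proof of the theorem of \cite{LOP} for $M$. The proof of Theorem~\ref{main} does not depend on this extension.

\section{Preliminaries}

\subsection{Lorentz spaces and weights}

Cubes are half-open, with sides parallel to the axes. We write $f_Q:=\frac1{|Q|}\int_Qf$ and $Mf(x):=\sup_{Q\ni x}|f|_Q$. A weight is a positive, locally integrable function $w$, and $w(F):=\int_Fw$. For $1\leq p<\infty$,
$$
\Vert f\Vert_{L^{p,1}(w)}:=p\int_0^\infty w(\{|f|>t\})^{1/p}dt,\qquad
\Vert f\Vert_{L^{p,\infty}(w)}:=\sup_{t>0}t\,w(\{|f|>t\})^{1/p}.
$$

A weight $w$ belongs to $A_p^{\mathcal R}$ if, for all cubes $Q$ and all measurable sets $F\subseteq Q$,
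\begin{equation}\label{eqapr}
\frac{|F|}{|Q|}\leq \Vert w\Vert_{A_p^{\mathcal R}}\left(\frac{w(F)}{w(Q)}\right)^{1/p},
\end{equation}
where $\Vert w\Vert_{A_p^{\mathcal R}}\in[1,\infty)$ denotes the best constant (see \cite{CHK,KT}). It differs from the constant $[w]_{A_p^{\mathcal R}}$ of \cite{PR} by a factor of at most $p$. As usual, $A_1^{\mathcal R}=A_1$, with $\Vert w\Vert_{A_1^{\mathcal R}}=[w]_{A_1}$, and $A_\infty=\bigcup_{r\geq1}A_r^{\mathcal R}$.

\subsection{Dyadic grids and Calder\'on-Zygmund cubes}\label{sscz}

A dyadic grid $\mathscr D$ consists of a sequence of partitions of $\mathbb R^n$ into congruent cubes, indexed by $\mathbb Z$, each obtained by bisecting the sides of the cubes of the next. Every cube belongs to some grid. We write $M^{\mathscr D}$ for the maximal operator over the cubes of $\mathscr D$. There are $2^n$ grids $\mathscr D_\alpha$ such that, for every $f$,
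\begin{equation}\label{eqgrids}
Mf\leq 6^n\max_\alpha M^{\mathscr D_\alpha}f
\end{equation}
(see \cite{HP}).

We recall a classical construction. Fix a grid $\mathscr D$ and a bounded function $f\geq0$ with compact support, and let $a:=2^{n+1}$. For $k\in\mathbb Z$, let $\mathcal S_k$ be the family of maximal cubes $Q\in\mathscr D$ with $f_Q>a^k$. Their union is $\Omega_k:=\{M^{\mathscr D}f>a^k\}$, and by maximality, $a^k<f_Q\leq 2^na^k=a^{k+1}/2$. Put $\mathcal S:=\bigcup_k\mathcal S_k$, and $E_Q:=Q\setminus\Omega_{k+1}$ for $Q\in\mathcal S_k$. The sets $E_Q$ form a partition of $\{M^{\mathscr D}f>0\}$, and
\begin{equation}\label{eqlevel}
f_Q\leq M^{\mathscr D}f<af_Q\quad\text{on }E_Q.
\end{equation}
The cubes of $\mathcal S_{k+1}$ that meet $Q\in\mathcal S_k$ lie inside $Q$, so $|Q\cap\Omega_{k+1}|\leq a^{-k-1}\int_Qf\leq|Q|/2$. Thus $|E_Q|\geq|Q|/2$, and by \eqref{eqapr},
\begin{equation}\label{eqsparse}
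w(Q)\leq(2\Vert w\Vert_{A_r^{\mathcal R}})^r\,w(E_Q),\quad Q\in\mathcal S,\ w\in A_r^{\mathcal R}.
\end{equation}

\section{The Sawyer-type inequality for the maximal operator}

We need two standard consequences of \eqref{eqapr}. The first is essentially the computation behind the case $v=1$ of \eqref{eqmain} in \cite{CHK}.

\begin{lemma}\label{lorentz}
Let $u\in A_p^{\mathcal R}$ and $f\geq0$. If $Q_j$ are cubes and $G_j\subseteq Q_j$ are pairwise disjoint measurable sets, then
$$
\sum_j\left(\frac1{|Q_j|}\int_{G_j}f\right)^pu(Q_j)\leq\Vert u\Vert_{A_p^{\mathcal R}}^p\Vert f\Vert_{L^{p,1}(u)}^p.
$$
\end{lemma}

\begin{proof}
Applying \eqref{eqapr} to the sets $G_j\cap\{f>t\}$ and integrating in $t$, we get
$$
\frac{u(Q_j)^{1/p}}{|Q_j|}\int_{G_j}f\leq\Vert u\Vert_{A_p^{\mathcal R}}\int_0^\infty u(G_j\cap\{f>t\})^{1/p}dt.
$$
Now take $\ell^p$ norms in $j$ and use Minkowski's integral inequality.
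\end{proof}

The second is the $A_\infty$ property of R. Coifman and C. Fefferman \cite{CF}. We include a proof to have an explicit exponent.

\begin{lemma}\label{ainfty}
Let $u\in A_p^{\mathcal R}$, $c:=(2\Vert u\Vert_{A_p^{\mathcal R}})^{-p}$, and $\varepsilon:=c/(n+1)$. For every cube $Q$ and every measurable set $F\subseteq Q$,
$$
\frac{u(F)}{u(Q)}\leq3\left(\frac{|F|}{|Q|}\right)^{\varepsilon}.
$$
\end{lemma}

\begin{proof}
We may assume that $a^{-m-1}<|F|/|Q|\leq a^{-m}$ for an integer $m\geq0$. Run the construction of Subsection~\ref{sscz} with $f=\chi_F$ and a grid containing $Q$. Then $\Omega_{-m}\subseteq Q$, and $F\subseteq\Omega_{-1}$ up to a null set. Summing \eqref{eqsparse} over $\mathcal S_k$ gives $u(\Omega_{k+1})\leq(1-c)u(\Omega_k)\leq e^{-c}u(\Omega_k)$. Hence $u(F)\leq e^{-c(m-1)}u(Q)$, which is trivially true also for $m=0$. Since $e^{2c}\leq3$ and $e^{-c(m+1)}\leq a^{-\varepsilon(m+1)}$, the lemma follows.
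\end{proof}

We now prove \eqref{eqmain}. The statement contains both \cite[Theorem 3.8]{PR} and the monotone dependence on the weights of \cite[Lemma 3.10]{PR}.

\begin{theorem}\label{main}
Let $1\leq p<\infty$, and let $u,v$ be weights with $u\in A_p^{\mathcal R}$ and $uv^p\in A_\infty$. Choose $r\geq1$ with $uv^p\in A_r^{\mathcal R}$. Then, for every measurable function $f$,
$$
\left\Vert\frac{Mf}{v}\right\Vert_{L^{p,\infty}(uv^p)}\leq C_{n,p,r}\,\Vert u\Vert_{A_p^{\mathcal R}}^2\,\Vert uv^p\Vert_{A_r^{\mathcal R}}^{(r+1)/p}\,\Vert f\Vert_{L^{p,1}(u)}.
$$
\end{theorem}

\begin{proof}
Write $w:=uv^p$, $U:=\Vert u\Vert_{A_p^{\mathcal R}}$, and $W:=\Vert w\Vert_{A_r^{\mathcal R}}$. By monotone convergence, \eqref{eqgrids}, and homogeneity, it is enough to estimate $w(\{M^{\mathscr D}f>av\})$ for a grid $\mathscr D$ and a bounded $f\geq0$ with compact support. For $Q\in\mathcal S$, let
$$
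F_Q:=\{x\in Q:v(x)<f_Q\},\qquad\theta_Q:=\frac{w(F_Q)}{w(Q)}.
$$
By \eqref{eqlevel}, the sets $F_Q$ cover $\{M^{\mathscr D}f>av\}$, so
\begin{equation}\label{eqcover}
w(\{M^{\mathscr D}f>av\})\leq\sum_{Q\in\mathcal S}\theta_Q\,w(Q)=\int_0^1\sum_{Q\in\mathcal S:\,\theta_Q>t}w(Q)\,dt.
\end{equation}

On $F_Q$ we have $w\leq f_Q^p\,u$. Using Lemma~\ref{ainfty} for $u$ and then \eqref{eqapr} for $w$, we obtain, with $\delta:=\varepsilon/r<1$,
$$
\theta_Q\,w(Q)\leq f_Q^p\,u(F_Q)\leq3\left(\frac{|F_Q|}{|Q|}\right)^\varepsilon f_Q^p\,u(Q)\leq3W\theta_Q^{\delta}\,f_Q^p\,u(Q).
$$
Therefore,
\begin{equation}\label{eqkey}
w(Q)\leq3Wt^{\delta-1}f_Q^p\,u(Q)\quad\text{whenever }\theta_Q>t>0.
\end{equation}

Let $\mathcal F\subseteq\mathcal S$ be a finite family of cubes with $\theta_Q>t$, and let $\mathcal F^*$ consist of its maximal cubes, which are pairwise disjoint. By \eqref{eqsparse} and the disjointness of the sets $E_Q$, followed by \eqref{eqkey} and Lemma~\ref{lorentz},
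$$
\sum_{Q\in\mathcal F}w(Q)\leq(2W)^r\sum_{Q\in\mathcal F^*}w(Q)\leq3\cdot2^rW^{r+1}U^p\,t^{\delta-1}\Vert f\Vert_{L^{p,1}(u)}^p.
$$
The same bound then holds for the integrand in \eqref{eqcover}. Since $\int_0^1t^{\delta-1}dt=1/\delta=(n+1)r(2U)^p$, we conclude that
\[
w(\{M^{\mathscr D}f>av\})\leq3(n+1)r\,2^{r+p}\,U^{2p}\,W^{r+1}\Vert f\Vert_{L^{p,1}(u)}^p.\qedhere
\]
\end{proof}

\begin{remark}
For $p=1$ and $v=u^{-1}$, Theorem~\ref{main} reads
$$
\Vert uMf\Vert_{L^{1,\infty}(\mathbb R^n)}\leq C_n[u]_{A_1}^2\Vert f\Vert_{L^1(u)}.
$$
This bound is due to D. Cruz-Uribe, J. Isralowitz, K. Moen, S. Pott, and I. Rivera-R\'ios \cite{CIMPR}, and the square is optimal by \cite[Theorem 1.1]{LLOR}. So the power of the constant of $u$ in Theorem~\ref{main} cannot be lowered when $p=1$.
\end{remark}

\section{Sawyer-type inequalities and separate conditions on the weights}

In this section we drop the hypothesis on $uv^p$, which no longer needs to be locally integrable. Following \cite{LOP}, we work on the set where $M^{\mathscr D}f\approx v$ and sort the cubes by the ratio $f_Q/v_Q$. In that paper, the cubes with a large ratio require a second decomposition and further families of principal cubes. Here, large and small ratios are treated alike, and each class is packed by the argument of \cite{DLR}.

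\begin{theorem}\label{general}
Let $1\leq p<\infty$, $u\in A_p^{\mathcal R}$, and $v\in A_\infty$. Then there is a constant $C$ such that, for every measurable function $f$,
$$
\left\Vert\frac{Mf}{v}\right\Vert_{L^{p,\infty}(uv^p)}\leq C\Vert f\Vert_{L^{p,1}(u)}.
$$
If $v\in A_r^{\mathcal R}$, then $C$ depends only on $n$, $p$, $r$, $\Vert u\Vert_{A_p^{\mathcal R}}$, and $\Vert v\Vert_{A_r^{\mathcal R}}$.
\end{theorem}

\begin{proof}
Implicit constants will depend only on the listed quantities. Let $w:=uv^p$. As before, we fix a grid $\mathscr D$ and a bounded $f\geq0$ with compact support. It suffices to prove that
$$
w(H)\lesssim\Vert f\Vert_{L^{p,1}(u)}^p,\qquad H:=\{v<M^{\mathscr D}f\leq2v\},
$$
because applying this to $2^{-i}f$ and summing over $i\geq0$ gives the same bound for $w(\{M^{\mathscr D}f>v\})$. Put $b:=(2\Vert v\Vert_{A_r^{\mathcal R}})^{-r}$ and $\lambda:=1+b$, and split $\mathcal S$ into the classes
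$$
\mathcal S^j:=\{Q\in\mathcal S:\lambda^j<f_Q/v_Q\leq\lambda^{j+1}\},\quad j\in\mathbb Z.
$$

Let $Q\in\mathcal S^j$ and $H_Q:=H\cap E_Q$. By \eqref{eqlevel}, $f_Q/2\leq v<af_Q$ on $H_Q$. The lower bound and Chebyshev's inequality give $|H_Q|/|Q|\leq2\lambda^{-j}$. The upper bound gives $v(H_Q)\leq a\lambda^{j+1}v(Q)$, so $|H_Q|/|Q|\lesssim\lambda^{j/r}$ by \eqref{eqapr}. Together, these show that $|H_Q|/|Q|\lesssim\lambda^{-|j|/r}$, and by Lemma~\ref{ainfty},
\begin{equation}\label{eqdecay}
w(H_Q)\leq a^pf_Q^p\,u(H_Q)\lesssim\lambda^{-\varepsilon|j|/r}f_Q^p\,u(Q).
\end{equation}

Next, let $P_i$ be the maximal cubes of $\mathcal S^j$ strictly contained in $Q$, and let $G_Q:=Q\setminus\bigcup_iP_i$. For fixed $j$, the sets $G_Q$ are pairwise disjoint. If $Q\in\mathcal S_k$, then each $P_i$ belongs to some $\mathcal S_l$ with $l>k$, so it lies in $Q\setminus E_Q$. By \eqref{eqsparse} for $v$,
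$$
\sum_i\int_{P_i}f\leq\lambda^{j+1}v(Q\setminus E_Q)\leq\lambda^{j+1}(1-b)\,v(Q)\leq(1-b^2)\int_Qf.
$$
Thus $\int_Qf\leq b^{-2}\int_{G_Q}f$, and Lemma~\ref{lorentz} yields, uniformly in $j$,
\begin{equation}\label{eqpack}
\sum_{Q\in\mathcal S^j}f_Q^p\,u(Q)\lesssim\Vert f\Vert_{L^{p,1}(u)}^p.
\end{equation}
The sets $H_Q$ cover $H$, so \eqref{eqdecay} and \eqref{eqpack} give
\[
w(H)\lesssim\sum_{j\in\mathbb Z}\lambda^{-\varepsilon|j|/r}\Vert f\Vert_{L^{p,1}(u)}^p\lesssim\Vert f\Vert_{L^{p,1}(u)}^p.\qedhere
\]
\end{proof}

\begin{remark}
The weights $u(x)=v(x)=|x|^{-n/2}$ are covered by Theorem~\ref{general} but not by Theorem~\ref{main}, since $uv^p$ is not locally integrable.

In the other direction, the hypotheses of Theorem~\ref{main} imply that $v\in A_\infty$. Indeed, let $w:=uv^p$, fix a cube $Q$, and put $\mu:=(w(Q)/u(Q))^{1/p}$. For $F:=\{x\in Q:v(x)>t\mu\}$, Lemma~\ref{ainfty} for $w$ and \eqref{eqapr} for $u$ give
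$$
t^p\,\frac{u(F)}{u(Q)}\leq\frac{w(F)}{w(Q)}\lesssim\left(\frac{u(F)}{u(Q)}\right)^\gamma
$$
for some $0<\gamma<1$. By \eqref{eqapr} again, $|F|/|Q|\lesssim t^{-1/(1-\gamma)}$, so $(v^s)_Q\lesssim\mu^s$ for $1<s<1/(1-\gamma)$. Also, $w(\{x\in Q:v(x)<\tau\mu\})\leq\tau^pw(Q)$, so by \eqref{eqapr} for $w$, this set fills at most half of $Q$ for a small $\tau$ independent of $Q$. Hence $\mu\lesssim v_Q$. Thus $v$ satisfies the reverse H\"older inequality $(v^s)_Q\lesssim v_Q^s$, and therefore belongs to $A_\infty$ (see \cite{CF}).
\end{remark}

\end{document}
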